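\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{ThmIntro}{Theorem}
\renewcommand{\theThmIntro}{\Alph{ThmIntro}}
\newtheorem{CoroIntro}[ThmIntro]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\RSp}{RSp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Fb}{\mathbb F}
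\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Sb}{\mathbb S}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Vc}{\mathcal V}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\opp}{\mathrm{opp}}
\newcommand{\Qbar}{\overline{\mathbb Q}^r}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Positive representations without a framing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 30F60, 14P10}

\begin{abstract}
We characterize the $\Theta$-positive representations of a non-cocompact Fuchsian lattice over an arbitrary real closed field, including those that admit no framing, in terms of rotation angles at the cusps. We deduce that positivity is open and closed in every relative representation variety, which removes the frameability hypothesis from a theorem of Flamm, Tholozan, Wang and Zhang. Over a non-Archimedean field the positive locus is open and closed in the whole representation variety, and is not semi-algebraic unless it is empty.
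\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple linear Lie group, defined over the field $\Qbar$ of real algebraic numbers. Assume that $G$ has a $\Theta$-positive structure in the sense of Guichard--Wienhard \cite{GW1}, and let $\Fc=G/P_\Theta$. The $\Theta$-positive representations of a closed surface group fill connected components of its representation variety \cite{GLW,BGLPW}.

Flamm, Tholozan, Wang and Zhang \cite{FTWZ} studied positivity for any Fuchsian group $\Gamma$ and any real closed field $\Fb$. There, $\rho\colon\Gamma\to G_\Fb$ is \emph{$\Theta$-positive} if some non-empty invariant subset of the limit set carries a $\rho$-equivariant positive map to $\Fc_\Fb$. It is \emph{$\Theta$-positively frameable} if this subset can be taken to be the set $\Lambda_p$ of parabolic fixed points. Denote the two sets of representations by $\Pos_\Theta(\Gamma,G_\Fb)$ and $\Pos^\fr_\Theta(\Gamma,G_\Fb)$. The \emph{relative representation variety} $\Hom_{\rho_0}(\Gamma,G_\Fb)$ consists of the representations that send each parabolic element to a conjugate of its image under $\rho_0$.

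\begin{theorem}[{\cite[Theorems 7 and 9]{FTWZ}}]\label{thm:FTWZ}
If $\Gamma$ is a non-cocompact lattice, then $\Pos^\fr_\Theta(\Gamma,G_\Fb)$ is semi-algebraic, and it meets every relative representation variety in an open and closed subset.
\end{theorem}

Over $\Rb$ every positive representation is frameable. Over a non-Archimedean field this fails already for $\PSL_2$ \cite[\S4.5.1]{FTWZ}, so Theorem~\ref{thm:FTWZ} covers only part of the positive locus. The full locus is shown in \cite{FTWZ} to be closed, but its openness is left open, as is the question whether it is semi-algebraic with coefficients in $\Fb$. We describe the full locus and answer both questions.

\subsection{Angles at the cusps}
From now on $\Gamma$ is a non-cocompact lattice, possibly with torsion. Let $(c_j)_{j\in J}$ be generators of its maximal parabolic subgroups, one for each cusp.

Fix a maximal compact subgroup $K$ of $G$, and let $\dist$ be the $K$-invariant chordal distance on $\Fc$ (see Section~\ref{ss:angle}).

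\begin{definition}
Let $g\in G$, and let $k\in K$ be conjugate to the elliptic part of $g$. The \emph{angle} of $g$ is
\[\theta(g)=\min_{y\in\Fc}\dist(ky,y).\]
The angle of a representation $\rho$ of $\Gamma$ is $\theta(\rho)=\max_j\theta(\rho(c_j))$.
\end{definition}

In $\PSL_2(\Rb)$, the function $\theta$ is comparable to the rotation angle on elliptic elements and vanishes elsewhere. In general it is continuous and semi-algebraic, so it extends to a function $G_\Fb\to\Fb$. An element $a\in\Fb$ is \emph{infinitesimal} if $|a|\le1/n$ for every integer $n\geq1$; this includes $0$.

Set $\Hom^{\le\eps}(\Gamma,G)=\{\rho\mid\theta(\rho)\le\eps\}$. Let $\Pc_\eps$ be the union of the connected components of $\Hom^{\le\eps}(\Gamma,G)$ that contain a $\Theta$-positive representation. For rational $\eps$, it is semi-algebraic over $\Qbar$.

\begin{ThmIntro}\label{thm:main}
For every small enough rational $\eps>0$ and every real closed field $\Fb$,
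\begin{align*}
\Pos_\Theta(\Gamma,G_\Fb)&=\{\rho\in(\Pc_\eps)_\Fb\mid\theta(\rho)\text{ is infinitesimal}\},\\
\Pos^\fr_\Theta(\Gamma,G_\Fb)&=\{\rho\in(\Pc_\eps)_\Fb\mid\theta(\rho)=0\}.
\end{align*}
Moreover, the inclusion $\Pos_\Theta(\Gamma,G)\subset\Pc_\eps$ is a homotopy equivalence.
\end{ThmIntro}

One may think of $\Pc_\eps$ as a higher rank analogue of the space of holonomies of hyperbolic surfaces with small cone angles.

\subsection{Openness and semi-algebraicity}
Theorem~\ref{thm:main} has the following consequences.

\begin{ThmIntro}\label{thm:open}
Let $\Fb$ be a real closed field.
\begin{enumerate}
\item For every $\rho_0\colon\Gamma\to G_\Fb$, the $\Theta$-positive representations in $\Hom_{\rho_0}(\Gamma,G_\Fb)$ form a union of semi-algebraically connected components.
\item If $\Fb$ is non-Archimedean, then $\Pos_\Theta(\Gamma,G_\Fb)$ is open and closed in the whole of $\Hom(\Gamma,G_\Fb)$. Unless it is empty, it contains non-frameable representations and is not semi-algebraic, even with coefficients in $\Fb$.
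\item If $\Fb$ is Archimedean, then $\Pos_\Theta(\Gamma,G_\Fb)$ is not open in $\Hom(\Gamma,G_\Fb)$ unless it is empty.
\end{enumerate}
\end{ThmIntro}

The last item is easy and is essentially observed in \cite{FTWZ}. It shows that the hypothesis in (2) is necessary.

\subsection{Positive orbits}
Positivity imposes infinitely many conditions at a cusp, since a whole orbit of $\rho(c_j)$ must be positive. The next statement reduces them to one number: an orbit that starts out positive stays positive for a time comparable to the reciprocal of the angle.

\begin{ThmIntro}\label{thm:orbit}
There are positive integers $N$ and $C$, depending only on $(G,\Theta)$, such that the following hold for all $g\in G$, $x\in\Fc$ and $n\ge N$.
\begin{enumerate}
\item If $(x,gx,\dots,g^nx)$ is positive, then $\theta(g)\le C/n$.
\item If $(x,gx,\dots,g^Nx)$ is positive and $\theta(g)\le1/(Cn)$, then $(x,gx,\dots,g^nx)$ is positive.
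\end{enumerate}
\end{ThmIntro}

The constants do not depend on $g$ or $x$, which is what allows a transfer to non-Archimedean fields. We do not optimize them, and the threshold for $\eps$ in Theorem~\ref{thm:main} is not explicit.

\subsection{The real spectrum}
Points of the real spectrum compactification $\RSp\Hom(\Gamma,G)$ are represented by representations over real closed fields \cite{BIPP}. By \cite[Corollary 10]{FTWZ}, the closure of $\Pos_\Theta(\Gamma,G)$ contains exactly those positive points that are frameable. We can now locate the others.

\begin{CoroIntro}\label{cor:rsp}
The set of $\Theta$-positive points of $\RSp\Hom(\Gamma,G)$ is $\bigcap_{\eps>0}\overline{\Pc_\eps}$. Each of its connected components contains exactly one connected component of $\Pos_\Theta(\Gamma,G)$.
\end{CoroIntro}

\subsection{Related works}
We build on \cite{FTWZ}, and in particular on the closedness theorem proved there from the collar lemma of \cite{BGLPW}. The idea that non-frameable examples are limits of representations with small elliptic holonomy appears informally in \cite{FTWZ} for $\PSL_2$. That paper also reports such examples in work in preparation by Burger--Iozzi--Parreau--Pozzetti on maximal representations, which we have not seen.

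For $\PSL_2(\Rb)$, representation spaces with elliptic boundary holonomy are described by Mondello \cite{Mo}. In higher rank, Weisman's Dehn filling theorem \cite{We} treats deformations of the cusps near a given representation, whereas we need estimates that are uniform over all representations.

One of our tools, Lemma~\ref{lem:block}, implies the PG-condition of \cite[Conjecture 1.6]{FTWZ}, with a crude constant. For $\SL_n$ that condition goes back to Saldanha--Shapiro--Shapiro \cite{SSS}, and further cases are in \cite{FTWZ}. Our proof of the lemma moves a flag along the curves called photons in \cite{BGLPW}. Checking positivity on an ideal triangulation is an idea of Fock--Goncharov \cite{FG}, used for general $\Theta$ in \cite{GRW,FTWZ}. The deformation in Section~\ref{s:deform} is a form of bending \cite{JM}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section~\ref{s:prelim} states the results we quote and the first properties of the angle.
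\item Section~\ref{s:orbits} proves Theorem~\ref{thm:orbit}.
\item Section~\ref{s:local} shows that, when the angles are infinitesimal, positivity can be tested on a fixed finite set.
\item Section~\ref{s:deform} deforms small angles to zero and proves Theorem~\ref{thm:main}.
\item Section~\ref{s:conseq} deduces Theorem~\ref{thm:open} and Corollary~\ref{cor:rsp}.
\end{itemize}

\section{Preliminaries}\label{s:prelim}

\subsection{Semi-algebraic sets}
Our reference is \cite{BCR}. Unless stated otherwise, semi-algebraic sets and maps are defined over $\Qbar$. We write $X$ for the real points of such a set and $X_\Fb$ for its $\Fb$-points. By \emph{transfer} we mean the Tarski--Seidenberg principle.

\begin{lemma}\label{lem:transfer}
Let $f\ge0$ be a semi-algebraic function on $X$, and let $\Fb$ be non-Archimedean. If $f$ takes no infinitesimal value on $X_\Fb$, then $\inf_Xf>0$.
\end{lemma}
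\begin{proof}
Otherwise the sentence ``for every $\eta>0$, some $x\in X$ has $f(x)<\eta$'' holds over $\Rb$, hence over $\Fb$. Take $\eta$ infinitesimal.
\end{proof}

\subsection{Positive semigroups}\label{ss:semigroups}
Let $p,p^-\in\Fc$ be the flags fixed by $P_\Theta$ and by its opposite. Let $U,U^-$ be the unipotent radicals of these groups and $L$ their common Levi factor. The group $\hat G=\Aut_1(\mathfrak g)$ of automorphisms acting trivially on the restricted Dynkin diagram acts on $\Fc$. Its stabilizer of $p$ is $U\hat L$, where $\hat L$ fixes both $p$ and $p^-$. All our actions factor through the adjoint group, so we may conjugate by $\hat G$ to normalize configurations.

For $\alpha\in\Theta$, let $\mathfrak u_\alpha\subset\mathfrak u$ be the irreducible $L$-module containing the root space $\mathfrak g_\alpha$. Let $\pi\colon U\to\bigoplus_{\alpha\in\Theta}\mathfrak u_\alpha$ be the abelianization homomorphism; we use the same letter for $U^-$. Let $B$ be the Killing form and $\tau$ the Cartan involution. We use the following facts from \cite[Theorems 1.1, 1.3, 1.4 and \S\S5, 13]{GW1}; see also \cite[\S2]{GW2}.
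\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} For $\alpha\in\Theta$, the space $\mathfrak g_\alpha$ is a line, and $\mathfrak u_\alpha$ contains an $L^\circ$-invariant sharp closed convex cone $\Cc_\alpha$. This cone is self-dual for $-B(\cdot,\tau\cdot)$ and is preserved up to sign by $\hat L$. The group $L^\circ$ is transitive on the interior of $\Cc=\bigoplus\Cc_\alpha$.
\item\label{S2} The sets $\exp\Cc_\alpha$ generate a closed semigroup $U^{\ge0}$. Its interior $U^{>0}$ is dense in it, and $U^{\ge0}U^{>0}U^{\ge0}\subset U^{>0}$. For a suitable word $\alpha_1\cdots\alpha_m$ containing all roots of $\Theta$, the map $(X_i)\mapsto\exp X_1\cdots\exp X_m$ sends $\prod\Cc_{\alpha_i}$ onto $U^{\ge0}$, and sends its interior homeomorphically onto $U^{>0}$.
\item\label{S3} The same holds in $U^-$ with the cone $\Cc^-=-\tau(\Cc)$. The \emph{standard diamond} is $\lozenge=U^{>0}p^-=U^{-,>0}p$, and its opposite is $\lozenge^\opp=(U^{>0})^{-1}p^-$.
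\end{enumerate}

We write $X\le X'$ when $X'-X$ lies in $\Cc$, or in $\Cc^-$. In \ref{S2} we have $\sum X_i=\pi(u)$, so $\sum|X_i|=O(|\pi(u)|)$ by sharpness. Hence, in any fixed representation,
\begin{equation}\label{eq:small}
u=\Id+\pi(u)+O(|\pi(u)|^2)\qquad\text{for }u\in U^{\ge0}\text{ with }\pi(u)\text{ bounded}.
\end{equation}
For $u\in U^{>0}$, running through the factors of \ref{S2} one after the other gives a path $(u_s)_{s\in[0,1]}$ from $1$ to $u$. We call it the \emph{prefix path} of $u$. It depends continuously on $u$, is equivariant under the stabilizer of $\lozenge$ in $\hat L$, and satisfies $u_s\in U^{\ge0}$ and $u_s^{-1}u\in U^{\ge0}$. All this applies to $U^-$ too.

For flags $z=up^-$ and $z'=u'p^-$ with $u,u'\in U$, set $\pi(z)=\pi(u)$, and write $z\prec z'$ if $u^{-1}u'\in U^{>0}$. Then $\pi(z')-\pi(z)$ is interior to $\Cc$.

\subsection{Positive tuples and representations}
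A tuple $(z_1,\dots,z_n,y)$ is \emph{positive} if an element of $\hat G$ sends $y$ to $p$ and the $z_i$ to an increasing chain for $\prec$. If $(z_1,\dots,z_n,p)$ is positive and $z_i\prec z_j$ for one pair $i<j$, then the $z_i$ themselves form such a chain. The same description holds with $p$ and $p^-$ exchanged. Left multiplication in $U^-$ does not change the increments of a chain, so for $v\in U^-$,
\begin{equation}\label{eq:chain}
p^-\prec z_1\prec\dots\prec z_n\ \text{ and }\ vz_n\in\lozenge\quad\Longrightarrow\quad p^-\prec vz_1\prec\dots\prec vz_n.
\end{equation}

Positivity is an open semi-algebraic condition, invariant under dihedral permutations and inherited by sub-tuples. For a positive triple $(x,y,z)$, the diamond $\lozenge_y(x,z)$ is the connected component of $y$ in the set of flags transverse to $x$ and $z$. Its opposite $\lozenge^\opp_y(x,z)$ is another such component, and consists of the flags $t$ for which $(x,y,z,t)$ is positive.

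An element $g\in G_\Fb$ is \emph{weakly $\Theta$-proximal} if all roots of $\Theta$ exceed $1$ on its multiplicative Jordan projection. This condition is open and semi-algebraic, and the attracting flag $g^+$ is a continuous semi-algebraic function of $g$ \cite[\S2.9]{FTWZ}. We quote the following results of \cite{FTWZ}, valid over any real closed field.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $(x_0,\dots,x_n)$ is positive and $(x_0,x_j,x_n,y)$ is positive for some $0<j<n$, then $(x_0,\dots,x_n,y)$ is positive (Proposition 3.25).
\item\label{P2} A flag lies in the opposite of a diamond if and only if it is transverse to every point of the closure of that diamond (Proposition 3.31).
\item\label{P3} If $(z,gz,g^2z,gz',z')$ is positive, then $g$ is weakly $\Theta$-proximal and the tuple $(z,gz,g^+,gz',z')$ is positive (Proposition 4.12).
\item\label{P4} If $\rho$ is $\Theta$-positive, then $\rho(\gamma)$ is weakly $\Theta$-proximal for every hyperbolic $\gamma\in\Gamma$, and the map $\gamma^+\mapsto\rho(\gamma)^+$ is positive (Theorem 1). Moreover $\rho$ is injective with discrete image (Proposition 4.3).
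\item\label{P5} The set $\Pos_\Theta(\Gamma,G_\Fb)$ is closed in $\Hom(\Gamma,G_\Fb)$ (Theorem 5.1).
\end{enumerate}

\subsection{The angle of an element}\label{ss:angle}
We take $K$ to be defined over $\Qbar$, with Cartan involution $\tau$. Let $V=\bigwedge^{\dim U}\mathfrak g$, with the Euclidean norm induced by $-B(\cdot,\tau\cdot)$. For $x\in\Fc$, let $U_x$ be the unipotent radical of its stabilizer, and let $\bar x\in V$ span the top exterior power of the Lie algebra of $U_x$. We set $\dist(x,y)=\min\|\bar x\pm\bar y\|$, computed with unit vectors. The Killing form induces an invariant bilinear form on $V$, still denoted $B$. Two flags $x,y$ are transverse if and only if $B(\bar x,\bar y)\ne0$.

Let $g=g_eg_hg_u$ be the Jordan decomposition of $g\in G$. The semisimple part $g_eg_h$ lies in the closure of the conjugacy class of $g$. It is conjugate to an element $ke^H$ with $k\in K$, $\tau H=-H$ and $\Ad(k)H=H$, which we call a \emph{normal form} of $g$. Elements of $K$ that are conjugate in $G$ are conjugate in $K$, so $\theta(g)$ is well defined.

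\begin{proposition}\label{prop:angle}
The function $\theta$ is conjugation invariant, semi-algebraic and continuous. It vanishes at $g$ if and only if $g$ fixes a flag.
\end{proposition}
\begin{proof}
The first two properties are clear. Let $g_n\to g$, and let $k_ne^{H_n}$ be normal forms of the $g_n$. They are bounded because the eigenvalues of $g_n^{\pm1}$ are. Let $ke^H$ be a subsequential limit. The quotient of $G$ that identifies elements with conjugate semisimple parts is Hausdorff \cite{RS}, so $ke^H$ is a normal form of $g$. Since $\theta$ is clearly continuous on $K$, we get $\theta(g_n)\to\theta(g)$.

The stabilizer of a flag contains the Jordan components of its elements, so $\theta(g)=0$ if $g$ fixes a flag. Conversely, suppose that $g_e$ fixes $y$, and write $g_hg_u=\exp X$. The eigenvalues of $X$ on $V$ are real, so $\exp(tX)y$ converges as $t\to+\infty$. The limit is fixed by $g_e$ and by $\exp X$.
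\end{proof}

\section{The length of a positive orbit}\label{s:orbits}

In this section we prove Theorem~\ref{thm:orbit}, with $N=3\cdot2^r$, where $r$ is the number of positive restricted roots. Implied constants depend only on $(G,\Theta)$.

\subsection{Long positive tuples}

\begin{lemma}\label{lem:block}
Let $m\ge3$ and $n\ge2^rm$. For every positive tuple $(x_1,\dots,x_n)$ and every flag $y$, there is an $i$ such that $(x_{i+1},\dots,x_{i+m},y)$ is positive.
\end{lemma}
\begin{proof}
Call two flags \emph{adjacent} if they form a $G$-translate of $(p,s_\alpha p)$, where $s_\alpha\in G$ represents the reflection in a root $\alpha\in\Theta$. Choose $y_0$ such that $(x_1,\dots,x_n,y_0)$ is positive. By the Bruhat decomposition, $y$ is reached from $y_0$ in at most $r$ steps between adjacent flags. So it suffices to prove the following, for any $m\geq3$: if $(z_1,\dots,z_{2m},y)$ is positive and $y'$ is adjacent to $y$, then $(z_1,\dots,z_m,y')$ or $(z_{m+1},\dots,z_{2m},y')$ is positive.

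Normalize so that $y=p$ and $z_1\prec\dots\prec z_{2m}$. Then $y'=u_0\ell s_\alpha p$ with $u_0\in U$ and $\ell\in\hat L$. Let $\lambda_0\colon U\to\mathfrak g_\alpha\simeq\Rb$ be the $\mathfrak g_\alpha$-component of $\pi$. Its kernel fixes $s_\alpha p$, because $s_\alpha$ permutes the positive roots other than $\alpha$. For $X\in\mathfrak g_\alpha\setminus\{0\}$, a computation in $\SL_2$ gives $\exp(X)s_\alpha p\in\exp(\mathfrak g_{-\alpha})p$, and such a flag is transverse to $p^-$. Thus $s_\alpha p$ is transverse to $up^-$ whenever $\lambda_0(u)\ne0$. Put $\lambda(up^-)=\lambda_0(\ell^{-1}u\ell)$ and $a=\lambda(u_0p^-)$. Then $y'$ is transverse to every $z\in Up^-$ with $\lambda(z)\ne a$.

The cone $\Cc_\alpha$ contains a generator of $\mathfrak g_\alpha$. Indeed, $\alpha$ is the lowest weight of $\mathfrak u_\alpha$, so the split torus pushes a generic ray of $\Cc_\alpha$ towards $\mathfrak g_\alpha$. By self-duality, the $\mathfrak g_\alpha$-component has constant sign on $\Cc_\alpha$. As $\ell$ preserves $\Cc_\alpha$ up to sign, $\lambda$ is strictly monotone for $\prec$.

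Therefore $a$ lies outside the closed interval between $\lambda(z_1)$ and $\lambda(z_m)$, or outside the one between $\lambda(z_{m+1})$ and $\lambda(z_{2m})$. The two cases are alike; consider the first. Every $z\in\lozenge_{z_2}(z_1,z_m)$ satisfies $z_1\prec z\prec z_m$, and the closure of this diamond lies in $Up^-$ by \ref{P2}. So $y'$ is transverse to the whole closure. By \ref{P2} the quadruple $(z_1,z_2,z_m,y')$ is positive, and we conclude with \ref{P1}.
\end{proof}

\begin{lemma}\label{lem:short}
In every positive tuple $(x_0,\dots,x_n)$, some pair of consecutive flags satisfies $\dist(x_i,x_{i+1})=O(1/n)$.
\end{lemma}
\begin{proof}
Any two flags are transverse to a common flag. So we can fix flags $y_1,\dots,y_s$ and compact sets $Q_1,\dots,Q_s$ such that $y_a$ is transverse to all of $Q_a$ and the sets $Q_a\times Q_a$ cover $\Fc\times\Fc$.

We may assume $n$ large. Applying Lemma~\ref{lem:block} $s$ times gives a block of $m=\lfloor n/2^{rs}\rfloor$ consecutive terms which stays positive when any one $y_a$ is appended. At least $(m-1)/s$ of its consecutive pairs lie in a single $Q_a$. Using one of finitely many fixed elements of $\hat G$, assume that $y_a=p$ and that the block is increasing for $\prec$.

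Fix a linear form $\varphi$ that is positive on $\Cc\setminus\{0\}$. Then $\varphi\circ\pi$ increases along the block and is bounded on $Q_a$. So one of these pairs has $\pi(x_{i+1})-\pi(x_i)=O(1/n)$, and \eqref{eq:small} gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbit}}

\begin{proof}[Proof of (1)]
By Lemma~\ref{lem:short}, every conjugate of $g$ moves some flag by $O(1/n)$. By compactness of $\Fc$, so does a normal form $ke^H$ of $g$. Say $\dist(ke^Hy,y)=O(1/n)$, and put $y'=e^Hy$.

Let $v$ be a unit vector representing $y$, and let $v'=e^Hv/\|e^Hv\|$. Decompose them along the eigenspaces of $H$, which are orthogonal and preserved by $k$. Each component $v'_\lambda$ is a positive multiple of $v_\lambda$, so
\[\|v'-v\|^2=\sum_\lambda\bigl(\|kv'_\lambda\|-\|v_\lambda\|\bigr)^2\le\|kv'\pm v\|^2.\]
Hence $\dist(y',y)\le\dist(ky',y)$, and
\[\theta(g)\le\dist(ky',y')\le2\dist(ky',y)=O(1/n).\qedhere\]
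\end{proof}

\begin{proof}[Proof of (2)]
Write $\theta=\theta(g)$ and $x_i=g^ix$. After conjugation, $g=k\exp X$, where $k\in K$ commutes with $X$ and $X$ has real eigenvalues.

We first interpolate a well-chosen orbit of $g$. Give $K$ a bi-invariant metric. As $K$ is transitive on $\Fc$, there is an element of $K$ within $O(\theta)$ of $k$ that fixes a flag. Let $k_0$ be a point of its $K$-conjugacy class closest to $k$. Then $k=\exp(Z)k_0$, where $|Z|=O(\theta)$ and $Z$ is orthogonal to $(\Id-\Ad k_0)\mathfrak k$. The latter means that $k_0$ commutes with $Z$. Let $y$ be a flag fixed by $k_0$, and set
\[y(t)=\exp(tX)\exp(tZ)y.\]
Then $y(j)=g^jy$ for every $j\in\Zb$.

Let $D=\lozenge^\opp_{x_1}(x_0,x_2)$. For every $j\in\Zb$, Lemma~\ref{lem:block} gives $0\le i\le N-2$ such that $(x_i,x_{i+1},x_{i+2},y(j))$ is positive, that is, $y(j-i)\in D$. So among any $N$ consecutive integers there is a $j$ with $y(j)\in D$.

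The curve $y(t)$ can enter or leave $D$ only at a zero of
\[f(t)=B(\bar x_0,e^{tX}e^{tZ}\bar y)\,B(\bar x_2,e^{tX}e^{tZ}\bar y).\]
This analytic function is not identically zero. It is a matrix coefficient of a one-parameter group acting on $\operatorname{End}(V)^{\otimes2}$. So it solves a linear differential equation of order $M=(\dim V)^4$ with real constant coefficients, whose characteristic roots have imaginary parts at most $C_1\theta$ in absolute value, for a constant $C_1$.

We apply P\'olya's classical argument \cite{Po} on $I=(0,M(n+2))$. If $C$ is large enough, then $C_1\theta|I|<\pi$. Each real quadratic factor of the differential operator then has a solution without zeros on $I$, and so splits there into real first order operators. By Rolle's theorem, $f$ has fewer than $M$ zeros in $I$.

Hence $f$ has no zero on some interval containing $n+1\geq N$ consecutive integers $b-n,\dots,b$. On this interval $y(t)$ meets $D$, so it stays in $D$. Thus $(x_i,x_{i+1},x_{i+2},y(b))$ is positive for $0\le i\le n$. By \ref{P1} and induction, $(y(b),x_0,\dots,x_n)$ is positive.
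\end{proof}

\begin{corollary}\label{cor:orbit}
Let $g\in G_\Fb$ and $x\in\Fc_\Fb$, with $(x,gx,\dots,g^Nx)$ positive. Then the sequence $(g^nx)_{n\in\Zb}$ is positive if and only if $\theta(g)$ is infinitesimal. In that case $(g^{-n}x,\dots,g^nx,y)$ is positive for every $n\geq1$ and every fixed flag $y$ of $g$.
\end{corollary}
\begin{proof}
For each $n$, Theorem~\ref{thm:orbit} transfers to $\Fb$. This proves the first claim. For the second, transfer Lemma~\ref{lem:block} with $m=2n+1$, and translate the resulting block by a power of $g$.
\end{proof}

\section{Positivity can be tested on a finite set}\label{s:local}

Fix a hyperbolic element $\gamma_0\in\Gamma$ that generates the stabilizer of $\gamma_0^+$, and let $\Lambda_0=\Gamma\gamma_0^+\subset\Sb^1$. When $\rho(\gamma_0)$ is weakly $\Theta$-proximal, we have an equivariant map
\[\xi_\rho\colon\Lambda_0\to\Fc_\Fb,\qquad\gamma\gamma_0^+\mapsto\rho(\gamma)\rho(\gamma_0)^+.\]
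For a finite set $S\subset\Lambda_0$, let $\Omega(S)\subset\Hom(\Gamma,G)$ be the set of $\rho$ such that $\xi_\rho$ is defined and is positive on $S$. It is open and semi-algebraic. By \ref{P4}, $\Omega(S)_\Fb$ contains $\Pos_\Theta(\Gamma,G_\Fb)$.

\begin{theorem}\label{thm:local}
There is a finite set $S\subset\Lambda_0$ such that, with $\Omega=\Omega(S)$, every real closed field $\Fb$ satisfies
\begin{align*}
\Pos_\Theta(\Gamma,G_\Fb)&=\{\rho\in\Omega_\Fb\mid\theta(\rho)\text{ is infinitesimal}\},\\
\Pos^\fr_\Theta(\Gamma,G_\Fb)&=\{\rho\in\Omega_\Fb\mid\theta(\rho)=0\}.
\end{align*}
\end{theorem}

The proof replaces the missing framing by a set of flags at each parabolic point, over a larger field.

\begin{proof}
For any $S$, the inclusions from left to right follow from \ref{P4}, Corollary~\ref{cor:orbit} and Proposition~\ref{prop:angle}.

\smallskip\noindent\textbf{Choice of $S$.}
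Let $q_j$ be the fixed point of $c_j$. For $q=\gamma q_j\in\Lambda_p$, put $O_q=\gamma\langle c_j\rangle\gamma_0^+$. This subset of $\Lambda_0$ depends only on $q$, and accumulates at $q$ from both sides. We first put in $S$ the points $c_j^i\gamma_0^+$ for $j\in J$ and $0\le i\le N$.

Next, choose an ideal triangulation of $\Hb$ with vertex set $\Lambda_p$, invariant under a torsion-free subgroup of finite index. Each edge is the diagonal of a quadrilateral, and there are finitely many orbits of such quadrilaterals. Take one in each orbit. For each of its four vertices $q$, choose $a_q,b_q,e_q\in O_q$ such that $q$ is interior to the arc $[a_q,b_q]$, and such that the four arcs are disjoint and avoid the four points $e_q$. Add all these points to $S$.

\smallskip\noindent\textbf{Flags at the parabolic points.}
Let $\rho\in\Omega_\Fb$ with $\theta(\rho)$ infinitesimal, and write $\xi=\xi_\rho$. By Corollary~\ref{cor:orbit}, $\xi$ is positive on every $O_q$. Let $\Fb'$ be an ultrapower of $\Fb$ along a non-principal ultrafilter on $\mathbb N$. Define $\Vc(q)$ as the set of $z\in\Fc_{\Fb'}$ such that $\xi|_{O_q}$, extended by $q\mapsto z$, is positive. This imposes countably many semi-algebraic conditions, and any finitely many of them are satisfied by a flag of $\xi(O_q)$. So $\Vc(q)$ is non-empty. Also $\Vc(\gamma q)=\rho(\gamma)\Vc(q)$.

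We claim that every map $q\mapsto z_q\in\Vc(q)$ is positive on $\Lambda_p$, whether or not it is equivariant. Consider one of the chosen quadrilaterals. The map $\xi$ is positive on the points attached to it, and $(\xi(b_q),\xi(e_q),\xi(a_q),z_q)$ is positive at each vertex. By \ref{P1} we can insert the four flags $z_q$ one at a time, so they form a positive quadruple. By equivariance of $\Vc$, this holds for every quadrilateral. Adding one triangle at a time and using \ref{P1}, the map is positive on the vertices of every polygon made of finitely many triangles. Every finite subset of $\Lambda_p$ lies among the vertices of such a polygon, which proves the claim.

If $\theta(\rho)=0$, then each $\rho(c_j)$ fixes a flag of $\Fc_\Fb$, by Proposition~\ref{prop:angle} and transfer. This flag lies in $\Vc(q_j)$ by Corollary~\ref{cor:orbit}. By the claim, these flags define a positive framing.

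\smallskip\noindent\textbf{Positivity of $\xi$.}
Let $\gamma_1,\dots,\gamma_n$ be conjugates of $\gamma_0$ whose attracting points are cyclically ordered, and put $g_i=\rho(\gamma_i)$. Choose disjoint arcs $[s_i,t_i]$ around the points $\gamma_i^+$, with endpoints in $\Lambda_p$ and with $\gamma_i^-\notin[s_i,t_i]$. The points $s_i,\gamma_is_i,\gamma_i^2s_i,\gamma_it_i,t_i$ occur in this order on $[s_i,t_i]$.

Pick $z_i\in\Vc(s_i)$ and $z'_i\in\Vc(t_i)$. By the claim, the concatenation of the $n$ tuples $(z_i,g_iz_i,g_i^2z_i,g_iz'_i,z'_i)$ is positive. By \ref{P3} and \ref{P1}, it stays positive when each $g_i^2z_i$ is replaced by $g_i^+$. So $(g_1^+,\dots,g_n^+)$ is positive. Hence $\xi$ is positive on $\Lambda_0$, and $\rho$ is $\Theta$-positive.
\end{proof}

We fix $\Omega$ as in the theorem and set $\Omega_\eps=\Omega\cap\Hom^{\le\eps}(\Gamma,G)$. In particular $\Omega_0=\Pos_\Theta(\Gamma,G)$.

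\begin{corollary}\label{cor:clopen}
\leavevmode
\begin{enumerate}
\item For every finite $S'\subset\Lambda_0$, we have $\Omega_\eps\subset\Omega(S')$ when $\eps$ is small enough.
\item There is $\eps_0>0$ such that $\Omega_\eps$ is open and closed in $\Hom^{\le\eps}(\Gamma,G)$ for all $0\le\eps\le\eps_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Fb$ be non-Archimedean. By Theorem~\ref{thm:local} and \ref{P4}, $\theta$ takes no infinitesimal value on $(\Omega\setminus\Omega(S'))_\Fb$. So (1) follows from Lemma~\ref{lem:transfer}.

The infinitesimals form an open subset of $\Fb$, so the set $W$ of representations with infinitesimal angle is open in $\Hom(\Gamma,G_\Fb)$. A point of $W$ in the closure of $\Omega_\Fb$ is thus in the closure of $W\cap\Omega_\Fb=\Pos_\Theta(\Gamma,G_\Fb)$. By \ref{P5} it lies in $\Omega_\Fb$. Lemma~\ref{lem:transfer} now shows that $\theta$ has a positive lower bound on $\overline\Omega\setminus\Omega$, which gives (2).
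\end{proof}

\section{Deforming the angles to zero}\label{s:deform}

A priori, a component of $\Omega_\eps$ could contain no positive representation and escape to infinity as $\eps\to0$. In this section we work over $\Rb$ and rule this out.

\begin{theorem}\label{thm:homotopy}
For all small $\eps>0$, the inclusion $\Omega_0\subset\Omega_\eps$ is a homotopy equivalence.
\end{theorem}

Far along a positive orbit of $g=\rho(c_j)$ we find a flag that is almost fixed by $g$. We then bend $\rho$ until this flag is fixed. The work lies in showing that the angle remains small on the way.

\subsection{Cross-ratios along a positive orbit}
Set
\[\mu(a,b,c,d)=\log\left|\frac{B(\bar a,\bar c)B(\bar b,\bar d)}{B(\bar a,\bar d)B(\bar b,\bar c)}\right|.\]
The weight $\chi$ of the vector $\bar p$ is a positive combination of the fundamental weights of the roots in $\Theta$. So $\mu>0$ on positive quadruples, by \cite[Theorem A]{BGLPW}. The function $\mu$ is additive in the pair $(a,b)$ and in the pair $(c,d)$. It therefore decreases when either pair is replaced by a nested pair within a positive tuple.

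\begin{lemma}\label{lem:decay}
If $\nu>\dim V$ and $(z,gz,\dots,g^{2\nu}z)$ is positive, then
\[\mu(z,gz,g^\nu z,g^{\nu+1}z)=O(1/\nu),\]
uniformly in $g$ and $z$.
\end{lemma}
\begin{proof}
Let $a_j=|B(\bar z,g^j\bar z)|$. For $2\le j<2\nu$,
\[\log\frac{a_j^2}{a_{j-1}a_{j+1}}=\mu(z,gz,g^jz,g^{j+1}z)>0.\]
Thus $\log a_j$ is concave on $[1,2\nu]$. Let $\kappa$ be the displayed number for $j=\nu$. Put $t=(a_{\nu-1}/a_{\nu+1})^{1/2}$ and $b_i=t^ia_{\nu+i}/a_\nu$. Then $b_0=1$ and $b_{\pm1}=e^{-\kappa/2}$, so concavity gives $b_i\le e^{-|i|\kappa/2}$ for $|i|<\nu$.

Let $m=\lfloor(\nu-1)/\dim V\rfloor$. The matrix
\[A_{ik}=a_\nu^{-1}\,t^{(k-i)m}B(g^{im}\bar z,g^{\nu+km}\bar z),\qquad0\le i,k\le\dim V,\]
has rank at most $\dim V$, so it is not strictly diagonally dominant. Since $|A_{ik}|=b_{(k-i)m}$, we get $2\sum_{i\ge1}e^{-im\kappa/2}\ge1$. That is, $\kappa\le(2\log3)/m$.
\end{proof}

\subsection{Perturbing a positive orbit}
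For $X\in\pi(U)$ and $Y\in\pi(U^-)$, put
\[\langle X,Y\rangle=\tr\bigl(\ad[X,Y]|_{\mathfrak u}\bigr)=\sum_{\alpha\in\Theta}(\chi,\alpha)B(X_\alpha,Y_\alpha).\]
This pairing is $L$-invariant, and the coefficients $(\chi,\alpha)$ are positive. By self-duality it is non-negative on $\Cc\times\Cc^-$, and positive there when $X$ is interior and $Y\ne0$. Normalize $B(\bar p^-,\bar p)=1$. For $u\in U$, comparing weights gives
\begin{equation}\label{eq:pairing}
B(u\bar p^-,\bar p)=1,\qquad B(u\bar p^-,Y\bar p)=B(\pi(u)\bar p^-,Y\bar p)=-\langle\pi(u),Y\rangle.
\end{equation}

\begin{lemma}\label{lem:estimates}
There is $\eta_0>0$ with the following properties.
\begin{enumerate}
\item Let $b\prec p^-\prec b'$ and $w\in U^{-,>0}$, with $(b,p^-,b',wp,p)$ positive. If $\mu(b,b',wp,p)\le\eta_0$, then
\[\langle\pi(b')-\pi(b),\pi(w)\rangle\le2\mu(b,b',wp,p).\]
\item Let $z\in\lozenge$ and $\omega\in U^{-,\ge0}$, with $\langle\pi(z),\pi(\omega)\rangle\le\eta_0$. Then $\omega^{-1}z\in\lozenge$ and $\frac12\pi(z)\le\pi(\omega^{-1}z)\le2\pi(z)$. The same holds for $\lozenge^\opp$, with $\pi(z)$ and $\pi(\omega^{-1}z)$ replaced by their negatives.
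\end{enumerate}
\end{lemma}
\begin{proof}
Fix a point $E$ in the interior of $\Cc$. On $\Cc^-$, the function $\langle E,\cdot\rangle$ is comparable to the norm.

(1) By \ref{S1}, we may conjugate by $L^\circ$ so that $\pi(b')-\pi(b)=E$. By \eqref{eq:small}, the flags $b$ and $b'$ then lie in a fixed compact subset of $Up^-$. For $w'\in U^{-,\ge0}$, put $\sigma(w')=\langle E,\pi(w')\rangle$. Formulas \eqref{eq:small} and \eqref{eq:pairing} give, for small $\sigma(w')$,
\[\mu(b,b',w'p,p)=\sigma(w')+O(\sigma(w')^2).\]
So there is a constant $\sigma_0>0$ such that $\sigma(w')\le2\mu(b,b',w'p,p)$ whenever $\sigma(w')\le\sigma_0$. Take $\eta_0<\sigma_0/2$.

Let $w'p$ range over $\lozenge^\opp_b(wp,p)$. This diamond is connected, lies in $\lozenge$, and has $p$ and $wp$ in its closure. On it $\mu(b,b',w'p,p)\le\eta_0$, so $\sigma$ never takes the value $\sigma_0$. As $\sigma(1)=0$, we get $\sigma(w)\le\sigma_0$, and the inequality follows.

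(2) Conjugate so that $\pi(z)=\pm E$. Then $z$ lies in a fixed compact subset of $Up^-$, and $\omega=\exp Y$ with $|Y|=O(\eta_0)$. For small $\eta_0$, the path $\exp(-sY)z$, $s\in[0,1]$, stays transverse to $p$, and $\pi$ varies along it by $O(\eta_0)$. It also stays transverse to $p^-$, which is fixed by $U^-$. So it does not leave the diamond of $z$. The inequalities hold because $E$ is interior to $\Cc$.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $n\ge2$, $g\in G$ and $x_j=g^jp^-$. Assume that $x_1\in\lozenge$, that $(x_{-1},x_0,\dots,x_n,g^{-1}p,p)$ is positive, and that
\[\mu(x_{-1},x_n,g^{-1}p,p)\le\tfrac12\,6^{-n}\eta_0.\]
Write $g^{-1}p=wp$ with $w\in U^{-,>0}$, and $gw=u\ell$ with $u\in U$ and $\ell\in L$. Let $u'\in U^{>0}$ and $\omega\in U^{-,\ge0}$ satisfy
\[\pi(u')\le2\bigl(\pi(x_1)-\pi(x_{-1})\bigr)\qquad\text{and}\qquad\pi(\omega)\le\pi(w).\]
Then, for $g'=u'\ell\omega^{-1}$, the tuple $(p^-,g'p^-,\dots,(g')^np^-)$ is positive.
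\end{lemma}
\begin{proof}
Note that $up^-=x_1$. Put $Y_j=\pi(x_j)-\pi(x_{-1})$, so that $0\le Y_0\le\dots\le Y_n$. Lemma~\ref{lem:estimates}(1) gives
\begin{equation}\label{eq:Yw}
\langle Y_n,\pi(w)\rangle\le6^{-n}\eta_0.
\end{equation}
So Lemma~\ref{lem:estimates}(2) applies to $w$ and each of $x_{-1},x_1,\dots,x_n$.

We have $x_{j+1}=u\ell w^{-1}x_j$. In particular $\ell$ sends $w^{-1}x_1\in\lozenge$ to $u^{-1}x_2\in\lozenge$. Hence $\ell$ preserves $\lozenge$, the cone $\Cc$ and the relation $\prec$. For $0\le j<n$,
\[Y_{j+1}\ge\pi(x_{j+1})-\pi(x_0)=\Ad(\ell)\bigl(\pi(w^{-1}x_j)-\pi(w^{-1}x_{-1})\bigr)\ge\tfrac12\Ad(\ell)Y_j.\]

Let $x'_j=(g')^jp^-$. We show by induction on $j\le n$ that
\[p^-\prec x'_1\prec\dots\prec x'_j\qquad\text{and}\qquad\pi(x'_j)\le6^jY_j.\]
This holds for $j=1$, as $x'_1=u'p^-$. Assume it for some $j<n$. By \eqref{eq:Yw}, Lemma~\ref{lem:estimates}(2) applies to $\omega$ and $x'_j$. So $\omega^{-1}x'_j\in\lozenge$, and \eqref{eq:chain} gives $p^-\prec\omega^{-1}x'_1\prec\dots\prec\omega^{-1}x'_j$. Applying $u'\ell$, we get $x'_1\prec\dots\prec x'_{j+1}$. Finally,
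\[\pi(x'_{j+1})\le\pi(u')+2\Ad(\ell)\pi(x'_j)\le2Y_1+4\cdot6^jY_{j+1}\le6^{j+1}Y_{j+1}.\qedhere\]
\end{proof}

\subsection{Bending along an arc}
Fix a cusp generator $c=c_j$, with fixed point $q$. Order the line $\Sb^1\setminus\{q\}$ so that $c$ moves points forward.

\begin{lemma}\label{lem:bend}
There is an element $\gamma\in\Gamma$ not fixing $q$ such that
\[\gamma^{-1}q\le\gamma q<c\gamma^{-1}q,\]
with equality only if $\gamma^2=1$, and a continuous map $(\rho,w)\mapsto\rho_w$ from $\Hom(\Gamma,G)\times G$ to $\Hom(\Gamma,G)$, such that $\rho_1=\rho$,
\[\rho_w(c)=w\cdot\rho(\gamma)w^{-1}\rho(\gamma)^{-1}\cdot\rho(c),\]
and $\rho_w(c_i)$ is conjugate to $\rho(c_i)$ for $i\ne j$.
\end{lemma}
\begin{proof}
In $\Gamma\backslash\Hb$, choose an oriented simple arc that avoids the cone points and whose two ends are geodesic rays into the given cusp. If the genus is positive, take it non-separating. Otherwise there are at least two other cusps or cone points, and we take it with at least one of these on each side. Its lifts are disjoint lines, each with distinct endpoints. They form a locally finite family on which $\Gamma$ acts simply transitively.

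Let $e$ be a lift that ends at $q$. Exactly one lift $\gamma e$ starts at $q$ between $e$ and $ce$. The other endpoints of $e$, $\gamma e$ and $ce$ satisfy $\gamma^{-1}q\le\gamma q\le c\gamma^{-1}q$, and one of these inequalities is strict. Reversing the arc exchanges their roles, so we may assume that the second is strict. If the first is an equality, then $\gamma^2$ fixes both $q$ and $\gamma q$, so it is trivial.

Take a base point $o$ deep in the cusp at $q$, just before $e$. If a path from $o$ to $\beta o$ crosses the lifts $\beta_1e,\dots,\beta_me$ in this order, with signs $\epsilon_1,\dots,\epsilon_m$, set
\[\rho_w(\beta)=\Bigl(\prod_{i=1}^m\rho(\beta_i)w^{\epsilon_i}\rho(\beta_i)^{-1}\Bigr)\rho(\beta).\]
This does not depend on the path, because the graph dual to the lifts is a tree. Concatenating paths shows that $\rho_w$ is a homomorphism. The horocyclic path from $o$ to $co$ crosses $e$ and then $\gamma e$, with opposite signs. Taking the first sign to be $+1$ gives the formula. A horocycle deep in another cusp crosses no lift, which gives the last property.
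\end{proof}

\subsection{Proof of Theorem~\ref{thm:homotopy}}
We treat one cusp at a time.

\begin{proposition}\label{prop:retract}
Let $j\in J$ and $0<\eps\le\eps_0$. For every small enough $\eps'>0$, there is a continuous map $R_j\colon\Omega_{\eps'}\to\Omega_{\eps'}$ such that:
\begin{enumerate}
\item $\theta(R_j(\rho)(c_j))=0$, and $R_j$ does not change the angles at the other cusps;
\item as a map to $\Omega_\eps$, $R_j$ is homotopic to the inclusion;
\item the restriction $R_j\colon\Omega_0\to\Omega_0$ is homotopic to the identity.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $c$, $q$, $\gamma$ be as in Lemma~\ref{lem:bend}. With the constants of Theorem~\ref{thm:orbit}, fix $n\ge N$ such that $C/n\le\eps$.

\smallskip\noindent\textbf{Construction.}
Choose $d\in\Lambda_0$ and an integer $n'$ with $d<c^{-1}\gamma^{-1}q$ and $c^n\gamma^{-1}q<c^{n'}d$. The points $t_\nu=c^\nu d$ tend to $q$. So for large $\nu$, writing $t=t_\nu$, we have
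\begin{equation}\label{eq:order}
\begin{gathered}
d<c^{-1}\gamma^{-1}t<\gamma^{-1}t\le\gamma t<c\gamma^{-1}t<\dots<c^n\gamma^{-1}t<c^{n'}d<c^{-1}t<t,\\
c^{-1}\gamma^{-1}t<\gamma c^{-1}t<\gamma t.
\end{gathered}
\end{equation}
Let $S_\nu$ consist of these points and of $t_0,\dots,t_{2\nu}$. For $\rho\in\Omega(S_\nu)$, put
\[g=\rho(c),\quad h=\rho(\gamma),\quad z=\xi_\rho(d),\quad y=g^\nu z,\quad x=h^{-1}y.\]
By monotonicity and additivity of $\mu$, and by Lemma~\ref{lem:decay},
\begin{equation}\label{eq:box}
\mu(g^{-1}x,g^nx,g^{-1}y,y)\le\sum_{i=0}^{n'-1}\mu(g^iz,g^{i+1}z,g^{\nu-1}z,g^\nu z)\le\frac{C'}\nu,
\end{equation}
where $C'$ depends on neither $\rho$ nor $\nu$. Fix $\nu_0$ so large that, for all $\nu\ge\nu_0$, the relations \eqref{eq:order} and \eqref{eq:box} hold, $C'/\nu\le\frac12 6^{-n}\eta_0$, and the arc $[t_{\nu-2},t_{\nu+2}]$ is disjoint from its image under $\gamma^{-1}$.

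For $\nu\ge\nu_0$, let $w$ be the element of $U_x$ that sends $y$ to $g^{-1}y$, and define $R^\nu(\rho)=\rho_w$. Since $hw^{-1}h^{-1}\in U_y$, the element
\begin{equation}\label{eq:fix}
w^{-1}\rho_w(c)w=(hw^{-1}h^{-1})\,gw
\end{equation}
fixes $y$. So $R^\nu$ has property (1). By Corollary~\ref{cor:clopen}(1), every small $\eps'\le\eps$ satisfies $\Omega_{\eps'}\subset\Omega(S_{\nu_0})$. We set $R_j=R^{\nu_0}$.

\smallskip\noindent\textbf{Proof of (2).}
Normalize so that $x=p^-$, $y=p$ and $gx\in\lozenge$. By \eqref{eq:box} we are in the setting of Lemma~\ref{lem:perturb}, with $gw=u\ell$. Let $(w_s)$ be the prefix path of $w$, and put $\omega_s=w_s^{-1}w$. The path does not depend on the normalization. So $(\rho,s)\mapsto\rho_{w_s}$ is a homotopy from the inclusion to $R_j$, inside $\Hom(\Gamma,G)$. Let us bound the angle along it.

Write $hy=ap^-$ with $a\in U$. By \eqref{eq:order},
\[g^{-1}x\prec hg^{-1}y\prec hy\prec gx,\qquad a\in U^{>0}\cup\{1\},\qquad a^{-1}u\in U^{>0}.\]
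The element $h_0=a^{-1}h$ exchanges $p$ and $p^-$. It sends $g^{-1}y\in\lozenge$ into $\lozenge^\opp$, because $hg^{-1}y\prec hy$. So it maps $\lozenge$ onto $\lozenge^\opp$, and conjugates $U^{-,\ge0}$ onto $(U^{\ge0})^{-1}$. Thus $v_s=h_0w_s^{-1}h_0^{-1}$ lies in $U^{\ge0}$, and
\[\pi(v_s)\le\pi(v_1)=\pi(hy)-\pi(hg^{-1}y)\le\pi(gx)-\pi(g^{-1}x).\]
Now
\[w_s^{-1}\rho_{w_s}(c)w_s=av_sa^{-1}\,gw_s=u'\ell\omega_s^{-1},\qquad\text{where }u'=av_s(a^{-1}u)\in U^{>0}.\]
We have $\pi(u')=\pi(u)+\pi(v_s)\le2(\pi(gx)-\pi(g^{-1}x))$ and $\pi(\omega_s)\le\pi(w)$. Lemma~\ref{lem:perturb} and Theorem~\ref{thm:orbit}(1) give $\theta(\rho_{w_s}(c))\le C/n\le\eps$.

The homotopy therefore stays in $\Hom^{\le\eps}(\Gamma,G)$, hence in $\Omega_\eps$ by Corollary~\ref{cor:clopen}(2). Together with (1), this also shows that $R_j$ takes its values in $\Omega_{\eps'}$ and preserves $\Omega_0$.

\smallskip\noindent\textbf{Proof of (3).}
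On $\Omega_0$, all the maps $R^\nu$ with $\nu\ge\nu_0$ are defined. For $\rho\in\Omega_0$, an arc of $\Sb^1$ with endpoints in $\Lambda_0$ determines a diamond through $\xi_\rho$. By \ref{P1}, flags in the diamonds of disjoint arcs are transverse.

We first join $R^\nu$ to $R^{\nu+1}$. Normalize so that $z=p$ and $g^\nu z=p^-\prec g^{\nu+1}z$. The prefix path gives a path $(y_s)$ from $g^\nu z$ to $g^{\nu+1}z$ that depends continuously on $\rho$. By \ref{S2}, it lies in the diamond of $[t_{\nu-1},t_{\nu+2}]$. So $h^{-1}y_s$ is transverse to $y_s$ and to $g^{-1}y_s$, and we may define $w$ with $y_s$ in place of $y$. By \eqref{eq:fix}, this gives a homotopy from $R^\nu$ to $R^{\nu+1}$ inside $\{\theta=0\}$. As $\Omega_0$ is open and closed in this set, all the $R^\nu$ are homotopic to $R_j$ as maps $\Omega_0\to\Omega_0$.

The semi-algebraic set $\Omega_0$ deformation retracts onto a compact subset $Q$. For large $\nu$, the points $\gamma^{-1}t_\nu$, $c\gamma^{-1}t_\nu$ and $t_\nu$ lie in three fixed disjoint closed arcs. So for $\rho\in Q$, the triple $(x,gx,y)$ stays in a compact set of positive triples. We can thus normalize $(x,y)$ to $(p^-,p)$ by elements of a compact subset of $\hat G$, with $\pi(gx)$ in a compact subset of the interior of $\Cc$.

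By \eqref{eq:box} and Lemma~\ref{lem:estimates}(1), $\langle\pi(gx),\pi(w)\rangle\le2C'/\nu$. Hence $w\to1$ as $\nu\to\infty$, uniformly on $Q$. Since $\Omega_0$ is a closed semi-algebraic set, it is a retract of a neighborhood. So $R^\nu|_Q$ is homotopic in $\Omega_0$ to the inclusion of $Q$ when $\nu$ is large. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR}, we may decrease $\eps_0$ so that $\theta\colon\Omega\to\Rb$ is a trivial fibration over $(0,\eps_0]$. Then $\Omega_{\eps'}$ is a deformation retract of $\Omega_\eps$ whenever $0<\eps'\le\eps\le\eps_0$.

Given $\eps$, choose $\eps'$ such that Proposition~\ref{prop:retract} applies to all cusps. Let $R$ be the composition of the maps $R_j$, and let $\iota\colon\Omega_0\to\Omega_{\eps'}$ be the inclusion. By (1), $R$ maps $\Omega_{\eps'}$ to $\Omega_0$. By (2), $\iota\circ R$ is homotopic to the identity, and by (3) so is $R\circ\iota$.
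\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For small $\eps$, the set $\Omega_\eps$ is a union of components of $\Hom^{\le\eps}(\Gamma,G)$ by Corollary~\ref{cor:clopen}, and it contains $\Pos_\Theta(\Gamma,G)$. By Theorem~\ref{thm:homotopy}, each of these components contains a positive representation. So $\Omega_\eps=\Pc_\eps$, and the statement follows from Theorems~\ref{thm:local} and~\ref{thm:homotopy}.
\end{proof}

\section{Openness and the real spectrum}\label{s:conseq}

In this section $\eps>0$ is a rational number for which Theorem~\ref{thm:main} holds.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
(1) The angle is constant on $\Hom_{\rho_0}(\Gamma,G_\Fb)$. If it is not infinitesimal, there is no positive representation in this set. If it is, the positive ones are those in $(\Pc_\eps)_\Fb$. They form an open and closed semi-algebraic subset, that is, a union of components.

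For (2) and (3), we may assume that $\Pos_\Theta(\Gamma,G_\Fb)$ is non-empty. Then $\Pc_\eps$ is non-empty, so there is a real positive representation $\rho$. The group $\Gamma$ is a free product of cyclic groups, $G$ is connected, and every element of finite order is conjugate into $K$. Hence a path in $\Hom(\Gamma,G)$ joins $\rho$ to a representation with values in $K$. By \ref{P4}, its endpoint is not positive.

(3) The path shows that the closed set $\Pos_\Theta(\Gamma,G)$ is not open. For Archimedean $\Fb$, Theorem~\ref{thm:main} identifies $\Pos_\Theta(\Gamma,G_\Fb)$ with its $\Fb$-points, and we conclude by transfer.

(2) The representations with infinitesimal angle form an open and closed subset of $\Hom(\Gamma,G_\Fb)$. By Theorem~\ref{thm:main}, the positive ones are open and closed in it.

The angle is not identically zero on our path, since otherwise the path would stay in $\Pos_\Theta(\Gamma,G)$. Stop the path when the angle first reaches a small rational value $\eps_1\in(0,\eps]$. Until then it stays in $\Pc_\eps$, so $\theta(\Pc_\eps)$ contains $[0,\eps_1]$. By transfer and Theorem~\ref{thm:main}, the image of $\Pos_\Theta(\Gamma,G_\Fb)$ under $\theta$ is the set of all non-negative infinitesimals of $\Fb$.

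In particular some positive representations have non-zero angle, and these admit no framing by Proposition~\ref{prop:angle}. Moreover this image is bounded and has no supremum, so it is not semi-algebraic over $\Fb$. Hence neither is $\Pos_\Theta(\Gamma,G_\Fb)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rsp}]
Let $X\subset\Hom(\Gamma,G)$ be closed and semi-algebraic. The point represented by $\rho\colon\Gamma\to G_\Fb$ lies in the closure $\overline X\subset\RSp\Hom(\Gamma,G)$ if and only if $\rho\in X_\Fb$ \cite[\S8.3]{FTWZ}. The first claim thus follows from Theorem~\ref{thm:main}.

For a component $\Pi$ of $\Pos_\Theta(\Gamma,G)$, let $\Pi_\eps$ be the component of $\Pc_\eps$ containing it. By Theorem~\ref{thm:main}, the map $\Pi\mapsto\Pi_\eps$ is a bijection for small $\eps$. So the set of positive points is the disjoint union of the finitely many closed sets $Z_\Pi=\bigcap_\eps\overline{\Pi_\eps}$.

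It remains to see that $Z_\Pi$ is connected. The real spectrum is compact, and its disjoint closed subsets have disjoint neighborhoods \cite{CC}. If $Z_\Pi$ were the union of two disjoint non-empty closed sets, then disjoint open neighborhoods of these would cover $\overline{\Pi_\eps}$ for some $\eps$. This is impossible, as $\overline{\Pi_\eps}$ is connected.
\end{proof}

\end{document}
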